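\documentclass[12pt]{article}
\usepackage{amsthm,amsmath,amssymb,mathtools,fullpage,hyperref}
\usepackage[shortlabels]{enumitem}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{propn}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\renewcommand{\subset}{\subseteq}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Diff}{\operatorname{Diff}}
\newcommand{\Homeo}{\operatorname{Homeo}}
\newcommand{\Stab}{\operatorname{Stab}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\col}{\mathrm{col}}

\begin{document}

\title{On the bounded cohomology of diffeomorphism groups\\ of manifolds with boundary}
\author{Claude}
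\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that restriction $\Diff^r_+(D^n)\to\Diff^r_+(S^{n-1})$ induces an isomorphism in bounded cohomology for all $n\geq2$ and $1\leq r\leq\infty$. This was known for homeomorphisms, but for diffeomorphisms only when $n=2$. Together with a theorem of Zhou, it implies that $\Diff^r(D^n)$ is boundedly acyclic for $n\geq5$. More generally, the diffeomorphism group of any compact manifold of dimension at least two has the same bounded cohomology as the subgroup preserving the germ of a collar. Thus jets along the boundary, of finite or infinite order, make no contribution.
\end{abstract}

\section{Introduction}

The bounded cohomology of a transformation group governs inequalities of Milnor--Wood type for the flat bundles with that structure group. Complete computations are rare. Monod and Nariman \cite{MN} obtained one for the orientation-preserving homeomorphisms and diffeomorphisms of the circle, where the answer is the polynomial ring on the bounded Euler class. They also showed that the closed $2$-disc has the same answer as its boundary.

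It is natural to ask whether a disc of any dimension has the same answer as its boundary. For homeomorphisms this is Question~7.5 of \cite{MN}, and Fournier-Facio, Monod and Nariman answered it positively \cite[Corollary~G]{FMN}. For diffeomorphisms, the problem has to our knowledge remained open in every dimension $n\geq3$. In this article we settle it in all dimensions and regularities. Throughout, groups are discrete and coefficients are real.

\begin{thm*}[Theorem~\ref{disc}]
Let $n\geq2$ and $1\leq r\leq\infty$. Restriction to the boundary induces an isomorphism
\[ H^*_b\big(\Diff^r_+(S^{n-1})\big)\longrightarrow H^*_b\big(\Diff^r_+(D^n)\big). \]
The same is true of the identity components.
\end{thm*}

\begin{thm*}[Corollary~\ref{acyclic}]
For $n\geq5$ and $1\leq r\leq\infty$, the groups $\Diff^r_0(D^n)$, $\Diff^r_+(D^n)$ and $\Diff^r(D^n)$ have vanishing bounded cohomology in every positive degree.
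\end{thm*}

The second statement uses Zhou's computation for spheres \cite{Zhou}. The first has no analogue in ordinary cohomology. For example, the fourth power of the Euler class is nonzero on $\Diff^\infty_+(S^1)$, but it vanishes on $\Diff^\infty_+(D^2)$ by Bott's theorem (see \cite[Sections~1.1 and 1.2]{MN}).

Let us describe what makes the differentiable case different. A diffeomorphism that fixes the boundary pointwise still has a Taylor series along it.

\begin{ex}\label{halfplane}
On the half-plane $t\geq0$, consider the germs along $t=0$ of maps
\[ (x,t)\mapsto\big(x,\ a_1(x)t+a_2(x)t^2+\cdots\big),\qquad a_1>0. \]
Over each boundary point sits a copy of the group of germs of diffeomorphisms of a half-line. The usual way to prove vanishing of bounded cohomology is to move supports off themselves by conjugation. Here, a diffeomorphism that fixes the boundary cannot move the set of points $x$ over which a germ is nontrivial. Nor can one cut the collar into infinitely many shells and act freely in each, as is done for homeomorphisms, since the result need not be differentiable at $t=0$.
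\end{ex}

Supports must therefore be moved \emph{along} the boundary, and this has to be done compatibly with an arbitrary action on the boundary itself. We show that this is possible on any manifold. Let $M$ be compact with boundary $S$, and identify a neighbourhood of $S$ with $S\times[0,1)$. Write $\Diff^r(M)^{\col}$ for the group of diffeomorphisms which have the form $(x,t)\mapsto(q(x),t)$ near $S$.

\begin{thm*}[Theorem~\ref{collarthm}]
If $\dim M\geq2$, the inclusion $\Diff^r(M)^{\col}\to\Diff^r(M)$ induces an isomorphism in bounded cohomology. So does its inclusion into the group of diffeomorphisms which have the product form to order $k$ along $S$, for any $k\leq r$.
\end{thm*}

\begin{thm*}[Theorem~\ref{product}]
If $M=L\times D^j$, where $L$ is closed, $j\geq1$ and $\dim M\geq2$, then $\Diff^r_0(M)\to\Diff^r_0(\partial M)$ induces an isomorphism in bounded cohomology.
\end{thm*}

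Here is an outline of the argument. A simplex $(g_0,\ldots,g_d)$ of the bar complex determines $d+1$ collars, and we would like them all to be equal. One collar can be turned into another in a bounded number of steps, each of which changes it only in a disjoint union of tiny half-balls. To do this coherently over the whole bar complex, we give every simplex its own system of half-balls, much finer than the systems of its faces. Along a flag of faces, the finer half-balls can then be absorbed into the coarser ones. This leads to a subdivision of bounded complexity in which the collars on each small simplex agree outside a disjoint union of half-balls. The groups supported in such a union have no bounded cohomology, and an acyclic carrier argument finishes the proof.

We need a boundary of positive dimension, and we need to be able to move it. In particular, we prove nothing about the interval, or about the subgroup that fixes the boundary pointwise.

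\vspace{\baselineskip}\noindent\textbf{Relation to other work.} The closest results are those of \cite{MN} and \cite{FMN}. The proof for $D^2$ in \cite{MN} uses configurations of chords, which confines it to dimension two. The proof for homeomorphisms in \cite{FMN} uses sequences of spheres converging to the boundary and a controlled annulus theorem of Kupers. For the cylinder $S^1\times[0,1]$, Theorem~\ref{product} is \cite[Corollary~I]{FMN}. Our proofs do not use these results.

The vanishing theorem that we do use is the criterion of Campagnolo, Fournier-Facio, Lodha and Moraschini \cite{CFLM}, which continues a line of displacement arguments including \cite{MM}, \cite{BIP} and \cite{Monod}. Cutting a deformation into steps with a partition of unity is the idea behind Thurston's fragmentation \cite{Thurston}, \cite{Mather}. Acyclic covers and carriers in bounded cohomology go back to Gromov \cite{Gromov}; see also \cite{Ivanov}. Absorbing a fine family of sets into a coarse one is modelled on the saturated unions of Bell and Dranishnikov \cite{BD}.

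\vspace{\baselineskip}\noindent\textbf{Structure of article.} Section~\ref{sec:prelim} collects the facts about bounded cohomology that we need. Section~\ref{sec:cells} contains the absorption lemma. In Section~\ref{sec:reduction}, we prove a general criterion for a subgroup to have the same bounded cohomology as the ambient group (Theorem~\ref{reduction}). In Section~\ref{sec:collars}, we verify this criterion for the stabilizer of a collar (Theorem~\ref{collarthm}). Section~\ref{sec:discs} applies it a second time, to the components of the diffeomorphism group of a sphere, and deduces the results on discs.

\section{Preliminaries}\label{sec:prelim}

\subsection{Manifolds}

We fix $r\in\{1,2,\ldots,\infty\}$. Manifolds are smooth and may have boundary. Diffeomorphisms and charts are of class $C^r$. The subscripts $0$ and $+$ indicate the identity component in the $C^r$ topology and the orientation-preserving subgroup. We write $U\Subset V$ when $\overline U$ is a compact subset of $V$, and we put $\R^n_+=\{y\in\R^n:y_n\geq0\}$.

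\subsection{Bounded cohomology}

Suppose a group $\Gamma$ acts freely on a nonempty set $Z$. We put
\[ C_d(Z;\Gamma)=\ell^1(Z^{d+1}/\Gamma),\qquad \partial[z_0,\ldots,z_d]=\sum_i(-1)^i[z_0,\ldots,\widehat{z_i},\ldots,z_d]. \]
In degree zero, the word \emph{cycle} will mean a chain whose coefficients sum to zero. The \textbf{bounded cohomology} $H_b^*(\Gamma)$ is the cohomology of the Banach dual of $C_*(\Gamma;\Gamma)$. The group is \textbf{boundedly acyclic} if $H^d_b(\Gamma)=0$ for all $d>0$. By the closed range theorem, every cycle of $C_*(\Gamma;\Gamma)$ is then a boundary \cite[Section~2]{MM}. Recall also that restriction to a subgroup of finite index is injective in bounded cohomology.

\begin{thm}[{\cite[Proposition~2.4]{MN}; see also \cite{MR}}]\label{extension}
A surjective homomorphism with boundedly acyclic kernel induces an isomorphism in bounded cohomology. \qed
\end{thm}

\subsection{Commuting conjugates}

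\begin{defn}
A group $\Gamma$ has \textbf{commuting $\Z$-conjugates} if, for each finitely generated subgroup $\Lambda$, there is $t\in\Gamma$ such that $[\Lambda,t^p\Lambda t^{-p}]=1$ for all $p\geq1$.
\end{defn}

A group of compactly supported diffeomorphisms has this property if, for each compact set $C$, it contains an element $t$ with $t^p(C)\cap C=\varnothing$ for all $p\geq1$. We say that such a $t$ \textbf{displaces} $C$.

\begin{thm}[{\cite[Theorem~1.3]{CFLM}}]\label{ccc}
A group with commuting $\Z$-conjugates is boundedly acyclic. \qed
\end{thm}

We need this in a uniform form. The use of products to obtain uniformity is taken from \cite[Section~2]{MN}.

\begin{lemma}\label{uniform}
There are constants $K_0,K_1,\ldots$ with the following property. If $\Gamma$ has commuting $\Z$-conjugates and acts freely on $Z\neq\varnothing$, then each cycle $z\in C_d(Z;\Gamma)$ bounds a chain of norm at most $K_d\|z\|$.
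\end{lemma}
\begin{proof}
First let $Z=\Gamma$. Theorem~\ref{ccc} and the open mapping theorem give a constant for each individual group. Suppose the optimal constants in degree $d$ were unbounded along a sequence of groups $\Gamma_i$. The product $\prod_i\Gamma_i$ has commuting $\Z$-conjugates, because a finitely generated subgroup lies in the product of its projections. Each $\Gamma_i$ is a retract of the product, so its optimal constant is at most that of the product. This is a contradiction.

For general $Z$, choose equivariant maps $Z\to\Gamma\to Z$. They induce chain maps of norm at most one. The prism operator, which has norm at most $d+1$ in degree $d$, is a chain homotopy from their composite to the identity. It therefore suffices to increase the constant by $d+1$.
\end{proof}

\section{Unions of cells at different scales}\label{sec:cells}

In this section and the next, $M$ is a compact manifold of dimension $n\geq1$, and we fix a model $\E$, which is either $\R^n$ or $\R^n_+$. In the second case we assume $n\geq2$.

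\begin{defn}
A \textbf{cell} is an open subset of $M$ diffeomorphic to $\E$. A \textbf{cellular set} is a union of finitely many pairwise disjoint cells. Given an open cover $\U$ of $M$, a cellular set is \textbf{$\U$-small} if each of its components lies in a member of $\U$.
\end{defn}

By a \emph{ball} in a cell we mean a set $\{|y|<R\}$ in some chart identifying the cell with $\E$. A ball is again a cell. Taking balls of increasing radius shows that, if $U\Subset V$ and $V$ is cellular, there are cellular sets $U\subset V^0\Subset V^1\Subset\cdots\subset V$.

A union of two cellular sets can have complicated topology. The next lemma says that this does not matter when one of them is much finer than the other.

\begin{lemma}\label{absorb}
Let $C$ be a compact subset of a cellular set $D$. There is an open cover $\U$ of $M$ with the following property. Whenever $C'$ is a compact subset of a $\U$-small cellular set $D'$, there is a cellular set $D''\supseteq C\cup C'$, each component of which lies in a component of $D$ or of $D'$.
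\end{lemma}
\begin{proof}
Choose one ball in each component of $D$, so that their union $B$ contains $C$. Put $\Sigma=\overline B\setminus B$. Choose $\U$ so fine that a member which meets $C$ misses $\Sigma$, and a member which meets $\overline B$ lies in $D$.

Let $P$ be a component of $D'$. The closed set $\Sigma$ is nowhere dense in $M$ and, when $\E=\R^n_+$, its intersection with $\partial M$ is nowhere dense in $\partial M$. Hence $P$ contains a cell $P^-$ disjoint from $\Sigma$. Being connected, $P^-$ either lies in $B$ or misses $\overline B$. By cutting off a contraction of $\E$, we find a diffeomorphism with compact support in $P$ which moves $C'\cap P$ into $P^-$. Let $f$ be the product of these diffeomorphisms over all $P$.

Let $D^*$ be the union of $B$ with those $P^-$ that miss $\overline B$. This set is cellular and contains $f(C')$. It also contains $f(C)$. Indeed, a component $P$ which meets $C$ misses $\Sigma$, and so lies in $B$. Thus $D''=f^{-1}(D^*)$ is a cellular set containing $C\cup C'$.

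Finally, $f^{-1}(P^-)\subset P$. The set $f^{-1}(B)$ lies in the union of $B$ and the components $P$ which meet $B$, and hence in $D$. The assertion about components follows.
\end{proof}

\section{Reduction to the stabilizer of a soft structure}\label{sec:reduction}

The purpose of this section is to prove Theorem~\ref{reduction}. Let $G$ be a subgroup of $\Diff^r(M)$. Suppose that, for each open set $W\subset M$, we are given a subgroup $G_W\subset G$, and that
\[ G_W\subset G_{W'}\quad\text{if }W\subset W',\qquad\qquad gG_Wg^{-1}=G_{gW}\quad\text{for }g\in G. \]
Let $X$ be a transitive $G$-set with base point $c_0$. We write $c\sim_Wc'$ when $c,c'\in X$ lie in the same $G_W$-orbit.

\begin{defn}\label{soft}
We call $X$ \textbf{soft} if the following two conditions hold.
\begin{enumerate}[(S1)]
\item For every cellular set $D$ and every $c\in X$, both $G_D$ and $G_D\cap\Stab(c)$ have commuting $\Z$-conjugates.
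\item There is an integer $m\geq1$ such that, for every open cover $\U$ of $M$, one can find $\U$-small cellular sets $V_1,\ldots,V_m$, open sets $U_j\Subset V_j$ and maps $T_0,\ldots,T_m:X\to X$ with these properties:
\begin{itemize}
\item $T_0$ is the identity, $T_m$ is constant, and every $T_j$ fixes $c_0$;
\item $c\sim_Wc'$ implies $T_jc\sim_WT_jc'$, for all $j$ and all open $W$;
\item $T_{j-1}c\sim_{U_j}T_jc$ for all $c\in X$ and $1\leq j\leq m$.
\end{itemize}
\end{enumerate}
\end{defn}

The essential point of (S2) is that the number of steps does not depend on the cover. No equivariance is required of the maps $T_j$.

\begin{thm}\label{reduction}
If $X$ is soft, then restriction $H_b^*(G)\to H_b^*(\Stab(c_0))$ is an isomorphism.
\end{thm}

\subsection{Relative complexes}

Call a tuple $(g_0,\ldots,g_d)$ in $G$ \textbf{constant} if $g_0c_0=\cdots=g_dc_0$. Let $\Gamma\subset G$ be a subgroup, and let $Z\subset G$ be a nonempty subset invariant under left multiplication by $\Gamma$. The constant tuples span a closed subcomplex of $C_*(Z;\Gamma)$, and we denote the quotient by $R_*(Z;\Gamma)$. Note that $R_0(Z;\Gamma)=0$. Enlarging $Z$ and $\Gamma$ induces chain maps of norm at most one, and these are compatible with composition.

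\begin{lemma}\label{relative}
There are constants $K'_1,K'_2,\ldots$ with the following property. Let $D$ be cellular, and suppose that $Zc_0$ is a single $G_D$-orbit in $X$. Then each cycle $z\in R_d(Z;G_D)$ bounds a chain of norm at most $K'_d\|z\|$.
\end{lemma}
\begin{proof}
Pick $c\in Zc_0$ and put $Z_c=\{g\in Z:gc_0=c\}$. By transitivity, the subcomplex of constant tuples is isometrically isomorphic to $C_*(Z_c;G_D\cap\Stab(c))$. By (S1), Lemma~\ref{uniform} applies both to this subcomplex and to $C_*(Z;G_D)$.

Lift $z$ to a chain $\tilde z$ of the same norm. Then $\partial\tilde z$ is a cycle in the subcomplex, so it bounds a chain $y$ there with $\|y\|\leq(d+1)K_{d-1}\|z\|$. Now fill the cycle $\tilde z-y$ in $C_*(Z;G_D)$. This proves the lemma with $K_d'=K_d(1+(d+1)K_{d-1})$.
\end{proof}

The subcomplex of constant tuples in $C_*(G;G)$ is the bar complex of $\Stab(c_0)$. In view of the long exact sequence of the dual complexes, Theorem~\ref{reduction} will follow once we construct, for each $N$, a bounded contracting homotopy of $R_*(G;G)$ in degrees at most $N$. We fix $N\geq1$ for the rest of the section.

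\subsection{A subdivision of the simplex}

Let $\mathcal I_k$ be the set of nonempty subsets of $\{0,\ldots,k\}$, ordered by inclusion. Put
\[ Y_k=\big\{a:\mathcal I_k\to[0,m]\ \big|\ \supp a\text{ is a chain and }\max a=m\big\}, \]
where $\supp a=\{I:a(I)\neq0\}$. Radial projection identifies $Y_k$ with the barycentric subdivision of the $k$-simplex, so $Y_k$ is contractible. It is also a union of faces of the unit cubical grid. Let $P_k$ be the standard triangulation of this cubical complex. Its vertices are the integer-valued functions in $Y_k$. Its $d$-simplices are the sequences of vertices
\[ \omega=(a_0<a_1<\cdots<a_d),\qquad a_d-a_0\leq1, \]
where the inequalities refer to the pointwise partial order.

For $I\in\mathcal I_k$, relabelling and extension by zero give a simplicial embedding $\iota_I:P_{|I|-1}\to P_k$. Let $s_0$ be the unique vertex of $P_0$. Since $P_k$ is contractible, we can inductively choose simplicial $k$-chains $s_k$ in $P_k$ with
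\begin{equation}\label{sk}
\partial s_k=\sum_{i=0}^k(-1)^i\,\iota_{\{0,\ldots,k\}\setminus\{i\}}(s_{k-1}).
\end{equation}

For $\sigma=(g_0,\ldots,g_k)\in G^{k+1}$ and $I\in\mathcal I_k$, let $\sigma_I$ be the subtuple indexed by $I$. We call it a \emph{face} of $\sigma$, and a \emph{proper} face if $I\neq\{0,\ldots,k\}$. Let $\mathcal P$ be the semi-simplicial set of all pairs $(\sigma,\omega)$, with $\sigma\in G^{k+1}$ and $\omega$ a simplex of $P_k$, modulo the identifications $(\sigma_I,\omega)=(\sigma,\iota_I\omega)$. Each simplex of $\mathcal P$ has a unique representative with $\sigma$ as short as possible. Consequently, $G$ acts freely on the simplices of $\mathcal P$.

\subsection{Choice of scales}

\begin{lemma}\label{scales}
To each tuple $\tau=(g_0,\ldots,g_k)$ one can assign an open cover $\U_\tau$ of $M$, cellular sets
\[ V^0_{\tau,j}\Subset V^1_{\tau,j}\Subset\cdots\Subset V^N_{\tau,j}\qquad(1\leq j\leq m) \]
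and maps $T_{\tau,0},\ldots,T_{\tau,m}:X\to X$ so that the following hold.
\begin{enumerate}[(a)]
\item $\U_{g\tau}=g\,\U_\tau$, $V^i_{g\tau,j}=gV^i_{\tau,j}$ and $T_{g\tau,j}=gT_{\tau,j}g^{-1}$ for all $g\in G$.
\item $T_{\tau,0}$ is the identity, $T_{\tau,m}$ is constant, and every $T_{\tau,j}$ fixes $g_0c_0$.
\item Every $T_{\tau,j}$ preserves every relation $\sim_W$. Moreover, $T_{\tau,j-1}c\sim_WT_{\tau,j}c$ for all $c$ whenever $W\supseteq V^0_{\tau,j}$.
\item $V^N_{\tau,j}$ is $\U_{\tau'}$-small for every proper face $\tau'$ of $\tau$.
\item $\U_\tau$ has the property in Lemma~\ref{absorb} for $C=\overline{V^i_{\tau,j}}$ and $D=V^{i+1}_{\tau,j}$, for all $i<N$ and all $j$.
\end{enumerate}
\end{lemma}
\begin{proof}
We use induction on $k$. Suppose first that $g_0=1$. Apply (S2) to a common refinement of the finitely many covers $\U_{\tau'}$ attached to the proper faces, or to any cover if $k=0$. Put $T_{\tau,j}=T_j$, and choose the sets $V^i_{\tau,j}$ between $U_j$ and $V_j$. Let $\U_\tau$ be a common refinement of the finitely many covers provided by Lemma~\ref{absorb} for the pairs in (e). Define the data for all other $(k+1)$-tuples by (a). Translation by $G$ preserves (b)--(e).
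\end{proof}

Let $(\sigma,a)$ be a vertex of $\mathcal P$, and let $I_0\subsetneq\cdots\subsetneq I_l$ be any chain containing $\supp a$. The composite
\begin{equation}\label{composite}
T_{\sigma_{I_l},a(I_l)}\circ\cdots\circ T_{\sigma_{I_0},a(I_0)}:X\to X
\end{equation}
does not depend on the chain, since the factors with $a(I)=0$ are identities. It is a constant map, since $a(I)=m$ for some $I$. Denote its value by $c(\sigma,a)$. This defines an equivariant map from the vertices of $\mathcal P$ to $X$. If $\sigma=(g_0,\ldots,g_k)$ is a constant tuple, then (b) gives $c(\sigma,a)=g_0c_0$ for all $a$.

Because $G$ acts freely on $\mathcal P$ and transitively on $X$, we can choose an equivariant map $\lambda$ from the vertices of $\mathcal P$ to $G$ such that
\[ \lambda(\sigma,a)\,c_0=c(\sigma,a). \]
For a $d$-simplex $p$ of $\mathcal P$, we write $\lambda(p)\in G^{d+1}$ for the tuple of labels of its vertices. If $p=(\sigma,(a_0<\cdots<a_d))$ and $0\leq i\leq N$, we put
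\[ A(p)=\{I:a_d(I)=a_0(I)+1\},\qquad W^i(p)=\bigcup_{I\in A(p)}V^i_{\sigma_I,\,a_d(I)}. \]
The set $W^i(p)$ does not depend on the representative of $p$. It satisfies $W^i(gp)=gW^i(p)$, and $W^i(p')\subset W^i(p)$ for every face $p'$ of $p$.

\begin{lemma}\label{sandwich}
Let $p$ be a simplex of $\mathcal P$ as above.
\begin{enumerate}
\item The points $c(\sigma,a_0),\ldots,c(\sigma,a_d)$ lie in a single $G_{W^0(p)}$-orbit.
\item For each $i<N$, there is a cellular set $D$ with $W^i(p)\subset D\subset W^{i+1}(p)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Compute all the composites \eqref{composite} using the chain $\supp a_d$. To pass from $a_0$ to $a_u$, we replace some of the factors $T_{\sigma_I,j-1}$ by $T_{\sigma_I,j}$, where $I\in A(p)$ and $j=a_d(I)$. Make these replacements one at a time. By Lemma~\ref{scales}(c), each of them changes the output only within its $\sim_{W^0(p)}$-class. This proves (1).

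For (2), we may assume that $A(p)$ is nonempty. It is a chain $J_1\subsetneq\cdots\subsetneq J_l$. Put
\[ C_u=\overline{V^i_{\sigma_{J_u},a_d(J_u)}},\qquad D_u=V^{i+1}_{\sigma_{J_u},a_d(J_u)}. \]
By descending induction on $u$, we find a cellular set $E_u\supseteq C_u\cup\cdots\cup C_l$, each component of which lies in a component of one of $D_u,\ldots,D_l$. Start with $E_l=D_l$. Given $E_{u+1}$, Lemma~\ref{scales}(d) shows that it is $\U_{\sigma_{J_u}}$-small. By Lemma~\ref{scales}(e), we may then apply Lemma~\ref{absorb} with $C=C_u$, $D=D_u$, $C'=C_{u+1}\cup\cdots\cup C_l$ and $D'=E_{u+1}$ to obtain $E_u$. The set $E_1$ is as required.
\end{proof}

\subsection{The contracting homotopy}

For a simplex $p$ of $\mathcal P$, let $\Lambda(p)\subset G$ be the set of entries of $\lambda(p)$, and put
\[ R^i_*(p)=R_*\big(G_{W^i(p)}\Lambda(p);\,G_{W^i(p)}\big). \]
There are compatible chain maps $R^{i'}_*(p')\to R^i_*(p)\to R_*(G;G)$ whenever $p'$ is a face of $p$ and $i'\leq i$. We omit them from the notation. Translation by $g\in G$ gives an isometric isomorphism $R^i_*(p)\to R^i_*(gp)$ which commutes with all these maps.

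\begin{propn}\label{carrier}
There are constants $b_d$ and, for each simplex $p$ of dimension $d\leq N$, a chain $h(p)\in R^d_{d+1}(p)$ such that $h$ is equivariant, $\|h(p)\|\leq b_d$, and
\begin{equation}\label{homotopy}
\partial h(p)+h(\partial p)=[\lambda(p)]\qquad\text{in }R^d_d(p).
\end{equation}
Furthermore, $h(p)=0$ whenever $\lambda(p)$ is constant.
\end{propn}
\begin{proof}
For $d=0$, take $h=0$. Let $d\geq1$, and suppose that $h$ has been defined in lower dimensions. It suffices to treat one simplex $p$ from each $G$-orbit. Consider
\[ z=[\lambda(p)]-h(\partial p)\in R^{d-1}_d(p). \]
By \eqref{homotopy} for the faces of $p$, we have $\partial z=h(\partial\partial p)=0$. Also, $\|z\|\leq1+(d+1)b_{d-1}$. If $\lambda(p)$ is constant then so are its faces. In that case $z=0$ and we put $h(p)=0$.

In general, choose a cellular set $D$ with $W^{d-1}(p)\subset D\subset W^d(p)$, using Lemma~\ref{sandwich}(2). We obtain a factorization
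\[ R^{d-1}_*(p)\longrightarrow R_*(G_D\Lambda(p);G_D)\longrightarrow R^d_*(p). \]
By Lemma~\ref{sandwich}(1), the set $G_D\Lambda(p)c_0$ is a single $G_D$-orbit. Lemma~\ref{relative} therefore fills $z$ in the middle complex by a chain of norm at most $b_d=K'_d(1+(d+1)b_{d-1})$. Let $h(p)$ be the image of this chain.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{reduction}]
Let $F_k$ be the real vector space with basis $G^{k+1}$. Extending $\lambda$ linearly, define $\Phi:F_k\to F_k$ by $\Phi(\sigma)=\lambda(\sigma,s_k)$. By \eqref{sk}, this is a chain map. It is equivariant, it preserves the augmentation, and it is bounded in each degree for the $\ell^1$-norm. If $\sigma=(g_0,\ldots,g_k)$ is constant, then every label occurring in $\Phi(\sigma)$ sends $c_0$ to $g_0c_0$.

Write $g_0*$ for the operator which adjoins $g_0$ to a tuple as its first entry. Starting with $\kappa=0$ in degree $-1$, define
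\[ \kappa(\sigma)=g_0*\big(\sigma-\Phi\sigma-\kappa\partial\sigma\big). \]
Then $\partial\kappa+\kappa\partial=\id-\Phi$. By induction, $\kappa$ is equivariant and bounded in each degree. If $\sigma$ is constant, every entry occurring in $\kappa(\sigma)$ again sends $c_0$ to $g_0c_0$. Thus $\Phi$ and $\kappa$ induce bounded operators on $R_*(G;G)$.

For $k\leq N$, let $\eta(\sigma)$ be the image of $h(\sigma,s_k)$ in $R_{k+1}(G;G)$. By Proposition~\ref{carrier}, it depends only on the $G$-orbit of $\sigma$, has norm at most $b_k\|s_k\|$, and vanishes when $\sigma$ is constant. So $\eta$ also induces a bounded operator on $R_*(G;G)$ in these degrees. Equations \eqref{sk} and \eqref{homotopy} give $\partial\eta+\eta\partial=\Phi$. Hence $\kappa+\eta$ is a bounded contracting homotopy of $R_*(G;G)$ in degrees at most $N$. Since $N$ was arbitrary, the theorem follows.
\end{proof}

\section{Collars along the boundary}\label{sec:collars}

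In this section, $M$ is a compact manifold of dimension $n\geq2$ with boundary $S\neq\varnothing$, and $\E=\R^n_+$. We identify a neighbourhood of $S$ smoothly with $S\times[0,1)$. For $W\subset M$ open, let $I_W$ be the group of diffeomorphisms which are isotopic to the identity through diffeomorphisms supported in a compact subset of $W$.

\begin{defn}
A \textbf{collar} is a germ along $S$ of a diffeomorphism between neighbourhoods of $S$ which fixes $S$ pointwise. The \textbf{standard collar} $c_0$ is the germ of the identity. For collars $c$ and $c'$, we write $\Delta(c,c')$ for the compact set of points of $S$ at which their germs differ.
\end{defn}

The group $\Diff^r(M)$ acts on collars by
\[ g\cdot c=g\circ c\circ\big((g|_S)^{-1}\times\id\big). \]
The stabilizer of $c_0$ consists of the diffeomorphisms that are equal to $g|_S\times\id$ near $S$. For each $k\leq r$, the action preserves the relation of having the same $k$-jet along $S$.

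Embed $S$ in a Euclidean space, and let $\varrho$ be a smooth retraction of a neighbourhood onto $S$. Given a collar $c=(c_1,c_2)$ and a smooth function $\mu:S\to[0,1]$, put
\begin{equation}\label{cutoff}
c^\mu(x,t)=\Big(\varrho\big((1-\mu(x))c_1(x,t)+\mu(x)x\big),\ (1-\mu(x))c_2(x,t)+\mu(x)t\Big).
\end{equation}
This map fixes $S$ pointwise, and its second component has positive $t$-derivative along $S$. By the inverse function theorem and the compactness of $S$, it is a collar. It is immediate that
\begin{equation}\label{cutprops}
c^0=c,\qquad c^1=c_0,\qquad (c_0)^\mu=c_0,\qquad \Delta\big(c^\mu,(c')^{\mu'}\big)\subset\Delta(c,c')\cup\supp(\mu-\mu').
\end{equation}
If $c$ has the same $k$-jet along $S$ as $c_0$, then so does $c^\mu$.

The next lemma is a form of the uniqueness of collars with control of supports.

\begin{lemma}\label{transitive}
Two collars $c$ and $c'$ lie in the same $I_W$-orbit if and only if $\Delta(c,c')\subset W$. In that case there are elements $g\in I_W$, arbitrarily $C^0$-close to the identity, which fix $S$ pointwise and satisfy $g\cdot c=c'$.
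\end{lemma}
\begin{proof}
One implication follows from $\Delta(c,g\cdot c)\subset\supp g$. Conversely, suppose that $\Delta=\Delta(c,c')$ lies in $W$. It is enough to find $g\in I_W$, close to the identity, whose germ along $S$ is the collar $u=c'\circ c^{-1}$.

Taking $\mu$ constant in \eqref{cutoff} gives a path of collars from $u$ to $c_0$, whose derivatives along $S$ vary continuously. All of them are the identity near $S\setminus\Delta$. Subdividing this path, we write $u$ as a finite composite of collars $v$, each of which is the identity near $S\setminus\Delta$ and has derivative within a prescribed $\epsilon>0$ of the identity along $S$. It suffices to treat one such $v$.

Fix a smooth function $\chi:[0,\infty)\to[0,1]$ which is $0$ near $0$ and $1$ on $[1,\infty)$. For $0\leq s\leq1$ and small $\delta>0$, define $v_{s,\delta}$ by the right side of \eqref{cutoff}, with $c=v$ and with $s+(1-s)\chi(t/\delta)$ in place of $\mu(x)$. Extend it by the identity outside $S\times[0,\delta]$. For small $\delta$, the distance from $v$ to the identity on $S\times[0,\delta]$ is $O(\epsilon\delta)$ in the $C^0$-norm and $O(\epsilon)$ in the $C^1$-norm. The derivative of $\chi(t/\delta)$ is $O(1/\delta)$. Hence $v_{s,\delta}$ is within $O(\epsilon)$ of the identity in the $C^1$-norm, with a constant independent of $v$, $s$ and $\delta$. If $\epsilon$ was chosen small enough, all these maps are diffeomorphisms of $M$.

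Now $v_{0,\delta}$ has germ $v$ along $S$, and $v_{1,\delta}$ is the identity. Let $C\subset W$ be a compact neighbourhood of $\Delta$. For small $\delta$, the map $v$ is the identity on $(S\times[0,\delta])\setminus C$, so the isotopy is supported in $C$. Finally, $v_{0,\delta}$ tends uniformly to the identity as $\delta\to0$.
\end{proof}

\begin{lemma}\label{displace}
Let $C$ be a compact subset of a cellular set $D$, and let $c$ be a collar. Then some element of $I_D$ fixes $c$ and displaces $C$.
\end{lemma}
\begin{proof}
We may treat the components of $D$ separately, so assume $D$ is a cell. Use a chart to identify it with $\R^n_+$, with coordinates $(y',y_n)$. Choose $R$ so that $Q=[-R,R]^{n-1}\times[0,R]$ is a neighbourhood of $C$ in $\R^n_+$. Choose nonnegative, compactly supported smooth functions $\beta(y')$ and $\gamma(y_n)$ with $\beta=3R$ on $[-R,4R]\times[-R,R]^{n-2}$ and $\gamma=1$ on $[0,R]$. Let $f\in I_D$ be the time-one map of $\beta(y')\gamma(y_n)\,\partial/\partial y_1$. It moves $Q$ into $\{y_1\geq2R\}$ and never decreases $y_1$. Thus it displaces $Q$.

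Over $D\cap S$, the chart defines a collar $c_D$, sending $(x,t)$ to the point with coordinates $(y'(x),t)$. Choose a compactly supported function $\nu:D\cap S\to[0,1]$, smooth in the chart, which equals $1$ near $S\cap\supp f$. Let $c'=(1-\nu)c+\nu c_D$, computed in the chart, and extend it by $c$ over the rest of $S$. As with \eqref{cutoff}, this is a collar, and $\Delta(c,c')\subset D$. Near the boundary, $f$ is a product in the coordinates $(y',y_n)$. It follows that $f\cdot c'=c'$.

By Lemma~\ref{transitive}, there is $g\in I_D$ with $g\cdot c'=c$ which is so close to the identity that $C\subset g(Q)$. Then $gfg^{-1}$ fixes $c$ and displaces $C$.
\end{proof}

We can now prove the main result of the section. Let $G$ be any group with $\Diff^r_0(M)\subset G\subset\Diff^r(M)$. For $0\leq k\leq r$, let $X^{(k)}$ be the set of collars with the same $k$-jet along $S$ as $c_0$. Put
\[ G^{(k)}=\{g\in G:g\cdot c_0\in X^{(k)}\},\qquad G^{\col}=\{g\in G:g\cdot c_0=c_0\}. \]
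Thus $G^{(0)}=G$, and $G^{(k)}$ consists of the elements of $G$ which agree with a product to order $k$ along $S$.

\begin{thm}\label{collarthm}
For every $0\leq k\leq r$, restriction $H_b^*(G^{(k)})\to H_b^*(G^{\col})$ is an isomorphism. In particular, $H_b^*(G)\cong H_b^*(G^{\col})$.
\end{thm}
\begin{proof}
We apply Theorem~\ref{reduction} to the action of $G^{(k)}$ on $X^{(k)}$, using the subgroups $I_W\cap G^{(k)}$. Observe that an element of $G$ lies in $G^{(k)}$ as soon as it maps one point of $X^{(k)}$ into $X^{(k)}$. Lemma~\ref{transitive} therefore shows that the action is transitive, and that $c\sim_Wc'$ if and only if $\Delta(c,c')\subset W$. Likewise, Lemma~\ref{displace} gives (S1).

To verify (S2), fix a Riemannian metric on $S$. For small $\delta>0$, choose a maximal $\delta$-separated subset of $S$. The open balls $B(x,\delta)$ about its points cover $S$. By comparison of volumes, there is an integer $m$, independent of $\delta$, such that each of the balls $B(x,2\delta)$ meets fewer than $m$ of the others. We can therefore sort the centres into $m$ classes so that, within each class, these larger balls are disjoint. Put
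\[ V_j=\bigcup_xB(x,2\delta)\times[0,\delta),\qquad U_j=\bigcup_xB(x,\delta)\times[0,\delta/2), \]
where $x$ runs over the $j$th class. Given an open cover $\U$ of $M$, the sets $V_j$ are cellular and $\U$-small once $\delta$ is small enough. Choose a smooth partition of unity $\phi_1,\ldots,\phi_m$ on $S$ with $\supp\phi_j\subset U_j$, and define
\[ T_jc=c^{\,\phi_1+\cdots+\phi_j}. \]
These maps preserve $X^{(k)}$. The three properties in (S2) follow from \eqref{cutprops}.
\end{proof}

\section{Cylinders, spheres and discs}\label{sec:discs}

In this section we deduce the remaining theorems of the introduction.

\begin{thm}\label{product}
Let $M=L\times D^j$, where $L$ is a closed manifold, $j\geq1$ and $\dim M\geq2$. Let $\Diff^r_0(M)\subset G\subset\Diff^r(M)$, and let $Q$ be the image of $G$ in $\Diff^r(\partial M)$. Then $H_b^*(Q)\to H_b^*(G)$ is an isomorphism. If $G=\Diff^r_0(M)$, then $Q=\Diff^r_0(\partial M)$.
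\end{thm}
\begin{proof}
By Lemma~\ref{transitive}, any element of $G$ can be modified so as to fix $c_0$ without changing its restriction to the boundary. Hence $G^{\col}\to Q$ is surjective. Its kernel consists of the elements of $G$ with compact support in the interior $L\times\R^j$. This kernel contains the flows of all compactly supported smooth vector fields. Cutting off a translation of $\R^j$, as in the proof of Lemma~\ref{displace}, we see that it displaces every compact subset of the interior. By Theorems~\ref{ccc} and \ref{extension}, the composite
\[ H_b^*(Q)\longrightarrow H_b^*(G)\longrightarrow H_b^*(G^{\col}) \]
is an isomorphism. The second arrow is an isomorphism by Theorem~\ref{collarthm}, and so the first is too. The last assertion follows by extending isotopies of $\partial M$ over a collar.
\end{proof}

An orientation-preserving diffeomorphism of a sphere need not extend over the disc, because of the existence of exotic spheres. A second application of Theorem~\ref{reduction} shows that bounded cohomology does not detect this.

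\begin{propn}\label{components}
Let $l\geq1$ and $\Diff^r_0(S^l)\subset G\subset\Diff^r_+(S^l)$. Then restriction $H_b^*(G)\to H_b^*(\Diff^r_0(S^l))$ is an isomorphism.
\end{propn}
\begin{proof}
Take $M=S^l$, $\E=\R^l$ and $X=G/\Diff^r_0(S^l)$. Let $G_W$ consist of all elements of $G$ with compact support in $W$. Every point of $X$ has stabilizer $\Diff^r_0(S^l)$, since this subgroup is normal. A compact subset of a cellular set $D$ is displaced by a flow with compact support in $D$, so (S1) holds.

By the disc theorem \cite[Chapter~8, Theorem~3.1]{Hirsch}, each element of $G$ is isotopic to one which is the identity on a nonempty open set. Conjugating by $\Diff^r_0(S^l)$, which does not change the isotopy class, we can move its support into any given nonempty open set $U$. Thus $G_U$ acts transitively on $X$. Condition (S2) now holds with $m=1$: let $V_1$ be any $\U$-small cell, let $U_1\Subset V_1$ be open and nonempty, and let $T_1$ be the constant map to the base point. Theorem~\ref{reduction} applies.
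\end{proof}

\begin{thm}\label{disc}
For $n\geq2$ and $1\leq r\leq\infty$, the restriction homomorphisms
\[ \Diff^r_+(D^n)\to\Diff^r_+(S^{n-1}),\qquad\Diff^r_0(D^n)\to\Diff^r_0(S^{n-1}) \]
induce isomorphisms in bounded cohomology in all degrees. The inclusions of the identity components identify the bounded cohomology of all four groups.
\end{thm}
\begin{proof}
For the identity components, this is Theorem~\ref{product} with $L$ a point. The image $Q$ of $\Diff^r_+(D^n)$ lies between $\Diff^r_0(S^{n-1})$ and $\Diff^r_+(S^{n-1})$. By Proposition~\ref{components}, both $Q$ and $\Diff^r_+(S^{n-1})$ have the same bounded cohomology as $\Diff^r_0(S^{n-1})$, via restriction. Hence $H_b^*(\Diff^r_+(S^{n-1}))\to H_b^*(Q)$ is an isomorphism. Theorem~\ref{product} now gives the assertion for $\Diff^r_+(D^n)$. The last statement follows because the four homomorphisms form a commutative square.
\end{proof}

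We finish by combining this with known computations for spheres. Zhou \cite{Zhou} proved that $\Diff^r_+(S^l)$ is boundedly acyclic for $l\geq4$ and $1\leq r\leq\infty$. Monod and Nariman \cite[Section~1.3]{MN} proved that $H^2_b$ and $H^3_b$ vanish for $\Diff^r_0(S^l)$ when $l\geq2$, and that $H^4_b(\Diff^r_0(S^3))=0$ when $r\neq4$.

\begin{cor}\label{acyclic}
Let $1\leq r\leq\infty$, and let $G$ be one of $\Diff^r_0(D^n)$, $\Diff^r_+(D^n)$ and $\Diff^r(D^n)$.
\begin{enumerate}
\item If $n\geq5$, then $G$ is boundedly acyclic.
\item If $n\geq3$, then $H_b^2(G)=H^3_b(G)=0$.
\item If $n=4$ and $r\neq4$, then $H_b^4(G)=0$.
\end{enumerate}
\end{cor}
\begin{proof}
For the first two groups, apply Theorem~\ref{disc} and the results just quoted. The third group contains the second with index two, so its bounded cohomology injects into that of the second.
\end{proof}

In particular, for $n\geq5$, no nonzero real characteristic class of positive degree for flat $C^r$ bundles with fibre $D^n$ has a bounded representative.

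\end{document}
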